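\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\initial}{\mathcal{S}_{\mathrm{in}}}
\newcommand{\final}{\mathcal{S}_{\mathrm{out}}}
\newcommand{\rt}{\mathcal{I}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title{Coherent quantum tomography by Crofton's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

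\begin{document}

\begin{abstract}
Ilmavirta proved that, in dimension three and higher, phaseless measurements of time evolution along the chords of a convex domain determine a $C^{1,\beta}$ Hamiltonian up to its trace. We give a short proof that uses only calculus and works for all continuous Hamiltonians. If two Hamiltonians have the same data, a certain quadratic form of their difference is negative on short chords. Its integral over the lines of a plane is a square, which is a contradiction. We also give a separate short proof of Ilmavirta's injectivity theorem for X-ray transforms with matrix weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We give an elementary proof of the uniqueness theorem of coherent quantum tomography, which is due to Ilmavirta~\cite{I}.
The question is this:
A particle crosses a body $\Omega\subset\R^n$ along a straight line, and its internal state evolves under a hermitean matrix~$H(x)$ that depends on the position.
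The resulting evolution operator is observed up to a phase for every line.
Do these observations determine the trace free part of~$H$?

The answer in~\cite{I} is affirmative when $n\geq3$ and $H\in C^{1,\beta}$.
The proof there first removes the phase by deforming each chord to a short one.
It then passes to an X-ray transform with a matrix weight.
That transform is inverted on small planar slices by the method of Markoe and Quinto~\cite{MQ}, with the help of $L^p$ estimates for Riesz potentials.

When the phase is known, the data is the non-abelian X-ray transform, and several other methods are available.
Novikov~\cite{N02} and Eskin~\cite{E} use complex analysis in the direction variable.
On simple surfaces the problem was solved with energy identities and holomorphic integrating factors in~\cite{PSU}, and for general matrices with loop groups in~\cite{PS}.
A microlocal proof on manifolds of dimension $n\geq3$, with an application to the present problem, is in~\cite{PSUZ}.
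Piecewise constant unknowns can be recovered directly by layer stripping~\cite{IR,GuN}.

The most elementary earlier route we know for general unknowns, and the one closest to ours, is Mukhometov's energy method~\cite{M}.
Finch~\cite{F} applied it to scalar attenuations, and Vertgeim~\cite{V} and Sharafutdinov~\cite{Sh} to matrices.
Like our argument, it works when the coefficients are small relative to the size of the domain.
It differentiates the solution of a transport equation in both position and direction, and so it requires regularity of that solution and control of it at the boundary.

Our proof differentiates only along a fixed line.
It rests on the inner product of the two integrals of a function over the half-lines before and after a point.
Integrated over all points and directions in a plane, this product is a square, as one sees in polar coordinates.
For the difference of two Hamiltonians with the same data, however, the two integrals nearly cancel on a short chord, and the product is negative on average.
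No inversion formula, Fourier transform, singular integral or transport regularity is needed.
The unknown phase drops out because trace free matrices are orthogonal to the identity.

The ingredients have well-known sources.
The planar identity is Crofton's formula for the third powers of chords, written for a function instead of a convex set; see~\cite[Chapter~4]{Sa}.
The computation along a line is the pseudolinearization of~\cite{SU,PSU,I} combined with an integration by parts.
The reduction to small planar slices is the layer stripping of~\cite{F,N02,I}.
Our contribution is to use the sign in Crofton's formula in place of all the analysis in the plane.

As a by-product, continuity of~$H$ is enough.
We have not seen this stated before.
It is not a consequence of continuity of the associated weight alone, since X-ray transforms with H\"older continuous positive weights can fail to be injective in every dimension~\cite{GoN}.

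\subsection{Outline}

Section~\ref{sec:problem} describes the measurements and states the results.
Section~\ref{sec:geometry} contains two geometric lemmas.
In section~\ref{sec:pseudolin} we treat a single line and prove the main theorem.
Section~\ref{sec:weights}, on general matrix weights, is not needed for the main theorem.
None of the proofs depends on the works cited above.

\section{The inverse problem}
\label{sec:problem}

We use the model of~\cite{I}, where the physical background is explained.
Throughout, $\Omega\subset\R^n$ is a bounded convex domain, with no further assumption on its boundary.
A \emph{chord} is a unit speed segment $\gamma\colon[t_0,t_1]\to\bar\Omega$ with both endpoints on~$\partial\Omega$.
A \emph{Hamiltonian} is a continuous function whose values are hermitean $N\times N$ matrices.

The evolution operator~$U_H(t,s)$ of a Hamiltonian~$H$ on an interval is defined by
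\[
i\partial_tU_H(t,s)=H(t)U_H(t,s),
\qquad
U_H(s,s)=I.
\]
It is unitary and satisfies $U_H(t,s)U_H(s,r)=U_H(t,r)$.
For a Hamiltonian~$H$ on~$\bar\Omega$ and a chord~$\gamma$ we write $U_H^\gamma(t,s)=U_{H\circ\gamma}(t,s)$ and $U_H^\gamma=U_H^\gamma(t_1,t_0)$.
Let $\initial,\final\subset\C^N$ be the sets of states that can be prepared and detected.

\begin{problem}
\label{prob:main}
The \emph{data} of a Hamiltonian~$H$ on~$\bar\Omega$ consists of the numbers $\abs{\Phi^*U_H^\gamma\Psi}$, indexed by the chords~$\gamma$ and the states $\Psi\in\initial$, $\Phi\in\final$.
Which Hamiltonians have the same data?
\end{problem}

\begin{definition}
\label{def:ideal}
The sets~$\initial$ and~$\final$ give \emph{ideal data} if the numbers $\abs{\Phi^*U\Psi}$, $\Psi\in\initial$, $\Phi\in\final$, determine every unitary matrix~$U$ among unitary matrices up to a scalar factor of modulus one.
\end{definition}

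We equip~$\C^{N\times N}$ with the real inner product $\ip{A}{B}=\operatorname{Re}\tr(A^*B)$ and its norm~$\abs{A}$.
This norm satisfies $\abs{AB}\leq\abs{A}\abs{B}$ and is unchanged by multiplication with unitary matrices.
A trace free matrix is orthogonal to every complex multiple of~$I$.

\subsection{Results}

The main theorem is the following.
For $H,\tilde H\in C^{1,\beta}$, $\beta>0$, it is \cite[Theorem~2.3]{I}.

\begin{theorem}
\label{thm:main}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded convex domain, and let $\initial,\final\subset\C^N$, $N\geq2$, give ideal data.
Two continuous Hamiltonians $H,\tilde H\colon\bar\Omega\to\C^{N\times N}$ have the same data if and only if $\tilde H=H+\varphi I$ for a real valued function~$\varphi$.
\end{theorem}

In particular, if $H=H_0+hG$ with known~$H_0$ and~$G$, and~$G(x)$ is never a multiple of~$I$, then the data determines the scalar function~$h$.
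This recovers \cite[Theorem~5.4]{I}.

The proof in~\cite{I} goes through the weighted X-ray transform
\[
\rt_Wf(\gamma)=\int_{t_0}^{t_1}W(\gamma(t),\dot\gamma(t))f(\gamma(t))\der t.
\]
We do not need this transform, but its injectivity is of independent interest and also has a short proof.
Here~$\Lip$ denotes the Lipschitz functions, normed by the supremum plus the Lipschitz constant.
With~$C^\beta$ in place of~$C$ in the assumption on~$W$, the next statement is \cite[Theorem~7.2]{I}.

\begin{theorem}
\label{thm:weights}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded convex domain, and let $W\in C(\bar\Omega,\Lip(S^{n-1},\C^{N\times N}))$ have invertible values.
Then~$\rt_W$ is injective on $C(\bar\Omega,\C^N)$.
\end{theorem}

\section{Lines and planes}
\label{sec:geometry}

In this section~$E$ is a finite dimensional real inner product space.

\subsection{Crofton's formula}

For a bounded, compactly supported Borel function $g\colon\R\to E$ we define
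\[
Q(g)=\int_\R\ip{\int_{-\infty}^tg(s)\der s}{\int_t^\infty g(s)\der s}\der t.
\]
We parametrize the directed lines of the plane by $\gamma_{p,v}(t)=pv^\perp+tv$, where $p\in\R$, $v\in S^1$ and $v^\perp=(-v_2,v_1)$.

\begin{lemma}
\label{lma:crofton}
Every bounded, compactly supported Borel function $f\colon\R^2\to E$ satisfies
\[
\int_{S^1}\int_\R Q(f\circ\gamma_{p,v})\der p\der v
=
\left|\int_{\R^2}f(x)\der x\right|^2
\geq0.
\]
\end{lemma}

\begin{proof}
Two parameters $s<s+r$ are separated by an interval of values~$t$ of length~$r$.
Integrating first in~$t$ therefore gives
\[
Q(g)=\int_\R\int_0^\infty\ip{g(s)}{g(s+r)}r\der r\der s.
\]
For fixed~$v$, put $x=pv^\perp+sv$, so that $\der x=\der p\der s$.
The left-hand side of the claim becomes
\[
\int_{\R^2}\int_{S^1}\int_0^\infty\ip{f(x)}{f(x+rv)}r\der r\der v\der x.
\]
In polar coordinates $y=x+rv$ this is $\iint\ip{f(x)}{f(y)}\der y\der x$, which is the right-hand side.
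All integrands are bounded and have bounded support, so Fubini's theorem applies.
\end{proof}

\subsection{Small slices}

The assumption $n\geq3$ enters only through the next lemma.

\begin{lemma}
\label{lma:slice}
Let $n\geq3$, and let $f\in C(\bar\Omega,E)$ be not identically zero.
Extend~$f$ by zero to~$\R^n$.
There is a point $q\in\bar\Omega$ with the following property.
For every $\eps>0$ there is a two dimensional affine plane~$P$ such that~$f|_P$ vanishes outside the ball~$B(q,\eps)$ and has no zeros in some disc of~$P$.
\end{lemma}

\begin{proof}
Let~$q$ be a point of $\spt f$ farthest from the origin.
By continuity we can choose $z\in\Omega$ with $f(z)\neq0$ so close to~$q$ that $2q\cdot(q-z)<\eps^2$.
Then~$f$ has no zeros near~$z$.
Since $n\geq3$, there is a plane~$P$ through~$z$ on which $q\cdot x$ is constant.
For $x\in P\cap\spt f$ we have $\abs{x}\leq\abs{q}$, and hence
\[
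\abs{x-q}^2\leq2\abs{q}^2-2q\cdot x=2q\cdot(q-z)<\eps^2.
\qedhere
\]
\end{proof}

\section{Pseudolinearization}
\label{sec:pseudolin}

\subsection{A single line}

If $\int g=0$, then the two integrals in the definition of~$Q(g)$ are opposite, and $Q(g)<0$ unless~$g$ vanishes almost everywhere.
On a short interval the same conclusion follows from equality of evolution operators up to a phase.

\begin{lemma}
\label{lma:line}
Let~$H$ and~$\tilde H$ be distinct trace free Hamiltonians on~$[a,b]$, where $a<b$.
Suppose that $\abs{H}+\abs{\tilde H}\leq K$ for a constant~$K$ with $K(b-a)<1$, and that $U_H(b,a)=\lambda U_{\tilde H}(b,a)$ for some $\lambda\in\C$.
Then $g=H-\tilde H$, extended by zero to~$\R$, satisfies $Q(g)<0$.
\end{lemma}

\begin{proof}
Write $U(t)=U_H(t,b)$ and $\tilde U(t)=U_{\tilde H}(t,b)$, and set
\[
F(t)=\int_a^tg(s)\der s,
\qquad
V=U^*(I-iF)\tilde U.
\]
Since $(U^*)'=iU^*H$, $\tilde U'=-i\tilde H\tilde U$ and $F'=H-\tilde H$, we have
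\begin{align*}
V'
&=U^*\bigl[iH(I-iF)-i(H-\tilde H)-i(I-iF)\tilde H\bigr]\tilde U
\\
&=U^*(HF-F\tilde H)\tilde U.
\end{align*}
Thus $\abs{V'}\leq K\abs{F}$.
At the endpoints,
\[
V(a)=U_H(b,a)U_{\tilde H}(b,a)^{-1}=\lambda I,
\qquad
V(b)=I-iF(b).
\]
The matrix~$iF(b)$ is trace free and hence orthogonal to $(1-\lambda)I$, so
\[
\abs{F(b)}
\leq\abs{(1-\lambda)I-iF(b)}
=\abs{V(b)-V(a)}
\leq K\int_a^b\abs{F}\der t.
\]
This bound and the Cauchy--Schwarz inequality give
\begin{align*}
Q(g)
&=\int_a^b\ip{F(t)}{F(b)-F(t)}\der t
\\
&\leq K\left(\int_a^b\abs{F}\der t\right)^2-\int_a^b\abs{F}^2\der t
\leq\bigl(K(b-a)-1\bigr)\int_a^b\abs{F}^2\der t.
\end{align*}
The last expression is negative, because $F'=g$ is not identically zero.
\end{proof}

\subsection{Uniqueness from ideal data}

It remains to compare the signs in lemmas~\ref{lma:crofton} and~\ref{lma:line}.

\begin{proof}[Proof of theorem~\ref{thm:main}]
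If $\tilde H=H+\varphi I$, then $\varphi=\frac1N\tr(\tilde H-H)$ is continuous up to the boundary and $U_{\tilde H}^\gamma=\exp(-i\int_\gamma\varphi)U_H^\gamma$.
The data is therefore the same.

For the converse, suppose that the data is the same.
By what we just showed, we may replace~$H$ and~$\tilde H$ by their trace free parts.
Let $f=H-\tilde H$, extended by zero to~$\R^n$, and suppose that~$f$ is not identically zero.
Let $K=\max_{\bar\Omega}(\abs{H}+\abs{\tilde H})$, fix $\eps>0$ with $2K\eps<1$, and take~$q$ and~$P$ from lemma~\ref{lma:slice}.

Let $\gamma\colon\R\to P$ be a unit speed line.
If $f\circ\gamma=0$ almost everywhere, then $Q(f\circ\gamma)=0$.
Otherwise, by convexity,~$\gamma$ lies in~$\bar\Omega$ during an interval~$[t_0,t_1]$ and in $\bar\Omega\cap\bar B(q,\eps)$ during a subinterval~$[a,b]$, with $0<b-a\leq2\eps$.
Since the data is ideal, the product
\[
U_H^\gamma(t_1,t_0)=U_H^\gamma(t_1,b)\,U_H^\gamma(b,a)\,U_H^\gamma(a,t_0)
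\]
equals the corresponding product for~$\tilde H$ times a scalar~$\lambda$.
The outer factors of the two products agree, because $f\circ\gamma=0$ outside~$[a,b]$.
Hence $U_H^\gamma(b,a)=\lambda U_{\tilde H}^\gamma(b,a)$, and lemma~\ref{lma:line} gives $Q(f\circ\gamma)<0$.

Thus $Q(f\circ\gamma)\leq0$ for all lines in~$P$.
The inequality is strict for the lines that meet a disc where~$f$ has no zeros, and these lines form a set of positive measure.
This contradicts lemma~\ref{lma:crofton} for~$f|_P$.
\end{proof}

\begin{remark}
The same proof, without lemma~\ref{lma:slice}, gives the theorem for $n=2$ when $K\operatorname{diam}(\Omega)<1$.
For smooth Hamiltonians on a smooth, strictly convex planar domain, the evolution operators determine the Hamiltonian with no restriction on size~\cite{PSU}.
Our argument does not decide whether that remains true for continuous Hamiltonians.
\end{remark}

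\section{General matrix weights}
\label{sec:weights}

The weights of theorem~\ref{thm:weights} need not be differentiable along lines, so we use their regularity in the direction instead.
We normalize the weight at one point, as in~\cite{MQ,I}.
We then apply the Fourier slice theorem to a weight that varies little with the direction.
This idea is due to Kunyansky~\cite{K} (see also~\cite{N14}), who expands the weight in an angular Fourier series.
For our purpose the fundamental theorem of calculus suffices.

\begin{proof}[Proof of theorem~\ref{thm:weights}]
Suppose that $\rt_Wf=0$ and that~$f$ is not identically zero.
Take~$q$ from lemma~\ref{lma:slice}.
The function $v\mapsto W(q,v)^{-1}$ is Lipschitz and constant along each line.
Multiplying~$W$ by it from the left preserves the assumptions, so we may assume that $W(q,v)=I$ for all~$v$.
Choose $\eps>0$ so that, for $x\in\bar\Omega\cap B(q,\eps)$, the supremum and the Lipschitz constant of $W(x,\cdot)-I$ are both at most~$\frac15$.
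Let~$P$ be the plane given by the lemma, and identify it isometrically with~$\R^2$.

Put $v_\theta=(\cos\theta,\sin\theta)$ and $g_\theta(x)=W(x,v_\theta)f(x)$ for $x\in P\cap\bar\Omega$, and let $g_\theta=0$ elsewhere on~$P$.
We have the pointwise bounds
\begin{equation}
\label{eq:bounds}
\abs{g_0}\geq\tfrac45\abs{f},
\qquad
\abs{g_{\theta+h}-g_\theta}\leq\tfrac15\abs{h}\abs{f}.
\end{equation}
Let~$\hat g_\theta$ be the Fourier transform of~$g_\theta$, normalized to be unitary on~$L^2(P)$.
The integrals of~$g_\theta$ over all lines with direction~$v_\theta$ vanish, so Fubini's theorem gives $\hat g_\theta(\xi)=0$ whenever $\xi\cdot v_\theta=0$.
For each~$\xi$ the function $\theta\mapsto\hat g_\theta(\xi)$ thus has a zero in~$[0,\pi]$, and it is Lipschitz by~\eqref{eq:bounds}.
Consequently
\[
\abs{\hat g_0(\xi)}^2\leq\pi\int_0^\pi\abs{\partial_\theta\hat g_\theta(\xi)}^2\der\theta.
\]
We integrate over~$\xi$ and apply Fatou's lemma and Plancherel's theorem to the difference quotients.
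With~$\norm{\cdot}$ denoting the norm of~$L^2(P)$, this gives
\[
\frac{16}{25}\norm{f}^2
\leq\norm{g_0}^2
\leq\pi\liminf_{h\to0}\int_0^\pi\frac{\norm{g_{\theta+h}-g_\theta}^2}{h^2}\der\theta
\leq\frac{\pi^2}{25}\norm{f}^2.
\]
This is impossible, since $\pi<4$ and~$f$ has no zeros in a disc of~$P$.
\end{proof}

\end{document}
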